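# A short proof of exponential convergence for noisy Toom eroders

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Maere and Ponselet proved that low-noise perturbations of monotone eroders converge exponentially fast to their plus phase. Their proof combines an expansion of the transfer operator with Toom's graph construction. We give a short, self-contained proof that uses neither. An induction that deletes one space-time point at a time shows that any two points of a cluster of minus spins lie in a connected set with a positive density of faults. A union bound and a coupling finish the proof. The decoupling hypothesis of the original theorem turns out to be unnecessary, and Toom's stability theorem is proved along the way.

## 1. Introduction

### Setting

Let $X=\{-1,+1\}^{\mathbb Z^d}$. Let $U\subset\mathbb Z^d$ be a finite set of $R$ points, and let $\phi:\{-1,+1\}^U\to\{-1,+1\}$ be monotone and non-constant. Write $\phi_x(\omega)=\phi\big((\omega(x+u))_{u\in U}\big)$.

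A set $Z\subseteq U$ is a *plus set* if $\phi=+1$ whenever all spins in $Z$ are $+1$. Throughout, we assume Toom's *erosion condition*: there are plus sets $Z_1,\dots,Z_q$ with
$$\operatorname{conv}Z_1\cap\dots\cap\operatorname{conv}Z_q=\varnothing .$$
Plus sets are non-empty because $\phi$ is non-constant, so $q\ge2$.

A probabilistic cellular automaton (PCA) updates all spins simultaneously and independently. The spin at $x$ becomes $s$ with a probability $p_x(s\mid\omega)$ that depends only on the restriction of $\omega$ to $x+U$. We write $T$ for the transition operator, on functions and on measures, so that $T\mu(f)=\mu(Tf)$. It preserves local functions, and hence continuous functions.

For continuous $f:X\to\mathbb R$, let $|f|_\infty$ be the supremum norm, and let $\operatorname{osc}_x f$ be the largest change of $f$ caused by flipping the spin at $x$. Put $\|f\|=\sum_x\operatorname{osc}_x f$.

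Let $\delta$ be the point mass at the all-plus configuration. Let $\mathcal B(K,\epsilon)$ be the set of probability measures $\mu$ on $X$ such that
$$\mu(\omega\equiv-1\text{ on }\Lambda)\le K\epsilon^{|\Lambda|}\qquad\text{for all finite }\Lambda\subset\mathbb Z^d .$$

### Previous results

De Maere and Ponselet [6] make two assumptions on the noise.

* **(A1)** If $s\ne\phi_x(\omega)$, then $p_x(s\mid\omega)\le\epsilon$.
* **(A2)** If $\tilde\omega$ is obtained from $\omega$ by setting one spin to $\phi_x(\omega)$, then $|p_x(s\mid\omega)-p_x(s\mid\tilde\omega)|\le\alpha\,p_x(s\mid\omega)$ for both $s$.

They define $\mu^+_{\rm inv}$ as a subsequential limit of the Cesàro averages of $T^n\delta$. Their main theorem is the following.

**Theorem A** ([6, Theorem 1]). *There are $\alpha_*>0$ and a positive, strictly decreasing function $\epsilon_*$ on $[0,\alpha_*)$ with the following property. Suppose that (A1) and (A2) hold with $\alpha<\alpha_*$ and $\epsilon<\epsilon_*(\alpha)$. Let $\mu\in\mathcal B(K,\epsilon')$ with $\epsilon'<\epsilon_*(\alpha)$. Then there are $C<\infty$ and $\sigma<1$ such that, for all continuous $f$ and all $n\ge0$,*
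$$|T^n\mu(f)-\mu^+_{\rm inv}(f)|\le C\|f\|\sigma^n .$$

Berezner, Krutina and Malyshev [2] had earlier treated Stavskaya's model and some generalizations by a cluster expansion. The only proof of Theorem A that I know is the one in [6], also presented in [13]. It expands $T^n$ over paths of influence, splits each path according to the phases it visits, and attaches a family of Toom graphs to the path. The construction of these graphs and their key inequality are imported from Toom's proof of his stability theorem [15].

Toom's argument has itself been simplified by Berman and Simon [4], Gács [7], and Swart, Szabó and Toninelli [14]; see also the account in [11]. These versions construct an explanation tree or a contour with several types of edges. There are also multiscale proofs of stability [5, 9], including one for $d=1$ through bootstrap percolation [10]. Concerning clusters of minus spins, Ponselet [13] proved for $d=2$ that the probability of a minus block decays exponentially in its diameter. Miękisz and Taati [12] sketch a multiscale proof that space-time clusters are finite.

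### What is new

We prove a stronger statement. It drops (A2) and uses only half of (A1):
$$p_x(-1\mid\omega)\le\epsilon\quad\text{whenever }\phi_x(\omega)=+1. \tag{N}$$
Section 2 defines two constants $\Delta$ and $M$ that depend only on the rule $\phi$. Put
$$\epsilon_0=(4\Delta^2)^{-(M+1)},\qquad \sigma=2\Delta^2\epsilon^{1/(M+1)},$$
so that $\sigma\le\frac12$ when $\epsilon\le\epsilon_0$.

**Theorem 1.** *Assume (N) with $0<\epsilon\le\epsilon_0$. Then $T^n\delta$ converges weakly to an invariant probability measure $\mu^+$. For every $\mu\in\mathcal B(K,\epsilon)$, every continuous $f$ and every $n\ge0$,*
$$|T^n\mu(f)-\mu^+(f)|\le(K+1)\,\|f\|\,\sigma^n .$$

To obtain Theorem A, take any $\alpha_*>0$ and $\epsilon_*(\alpha)=\epsilon_0/(1+\alpha)$. The hypotheses of Theorem A then imply those of Theorem 1 with parameter $\epsilon_0$. Since $T^n\delta$ converges, so do its Cesàro averages, and $\mu^+_{\rm inv}=\mu^+$.

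Dropping (A2) admits natural new examples. Suppose that the North-East-Center majority rule errs with probability $\epsilon$ after a split vote and $\epsilon^2$ after a unanimous one. Then (A2) forces $\alpha\ge1-\epsilon$, whereas the proof in [6] requires $\alpha<1/3$.

The main contribution is the proof, and in particular the induction in Lemma 3. It replaces both Toom's graph construction and the families of graphs in [6]. The only external result used, beyond basic probability, is the separation theorem for convex sets.

Several ideas are borrowed. The linear forms $L_i$ and the quantity $\sum_iL_i(v_i)$ are Toom's [15]. The splitting of that quantity in Case 2 below is the simplest instance of the "spanning lemma" in [7]. Merging two pieces at a time is reminiscent of the rectangle argument of Aizenman and Lebowitz [1]. Section 4 uses the standard idea of disagreement percolation [3]. Toom combined couplings with contours for Stavskaya-type models; see [8, Section 2].

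## 2. A deterministic lemma

Let $V=\mathbb Z^d\times\{0,1,2,\dots\}$ be space-time. For $t\ge1$, the *parents* of $(x,t)$ are the points $(x+u,t-1)$ with $u\in U$. Such a point is an *$i$-parent* if $u\in Z_i$. Points at time $0$ have no parents.

Two distinct points are *adjacent* if one is a parent of the other, or if both are parents of the same point. Connectedness and distance in $V$ refer to this graph. Its degrees are at most
$$\Delta=2R+R(R-1).$$

**Lemma 2** (Toom). *There are linear forms $L_1,\dots,L_q$ on $\mathbb R^{d+1}$ such that $\sum_iL_i=0$, and $L_i(w)\ge L_i(v)+1$ whenever $w$ is an $i$-parent of $v$.*

*Proof.* By the erosion condition, the compact convex set $\prod_i\operatorname{conv}Z_i\subset(\mathbb R^d)^q$ is disjoint from the diagonal subspace $\{(x,\dots,x):x\in\mathbb R^d\}$. By strict separation, some linear form $(x_1,\dots,x_q)\mapsto\sum_i\ell_i(x_i)$ vanishes on the diagonal and is positive on that set. Thus $\sum_i\ell_i=0$, and the numbers $m_i=\min_{Z_i}\ell_i$ have a positive sum. Rescale so that $\sum_im_i=q$, and put
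$$L_i(x,t)=\ell_i(x)+(m_i-1)t .$$
Then $\sum_iL_i=0$, and $L_i(u,-1)=\ell_i(u)-m_i+1\ge1$ for $u\in Z_i$. ∎

Fix these forms and set
$$M=\max\Big\{\sum_i|L_i(v-w)|\;:\;v,w\text{ adjacent}\Big\}.$$
This is finite because $v-w$ takes finitely many values.

Let $F\subseteq V$ be any set, whose points we call *faults*. A set $A\subseteq V$ is *supported* if every point of $A\setminus F$ has, for each $i$, an $i$-parent in $A$.

**Lemma 3.** *Let $A$ be finite, connected and supported, and let $v_1,\dots,v_q\in A$, with repetitions allowed. Then there is a connected set $W\subseteq A$ that contains $v_1,\dots,v_q$ and satisfies*
$$|W\setminus F|+\sum_{i=1}^qL_i(v_i)\;\le\;M\big(|W\cap F|-1\big). \tag{1}$$

*Proof.* We use induction on $|A|$. If $A$ is a single point, that point is a fault. Take $W=A$; both sides of (1) are $0$.

Otherwise let $z$ be a point of $A$ with the largest time coordinate. It is not a parent of any point of $A$. Since points are adjacent to their parents, every connected component of $A\setminus\{z\}$ is therefore supported.

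*Case 1: $z\notin F$ and $A\setminus\{z\}$ is connected.*

If no $v_i$ equals $z$, apply the induction hypothesis to $A\setminus\{z\}$. Otherwise replace each $v_i$ that equals $z$ by an $i$-parent of $z$ in $A$. This raises $\sum_iL_i(v_i)$ by at least $1$. The induction hypothesis for $A\setminus\{z\}$ and the new points gives a set $W'$, which contains a parent of $z$.

The set $W=W'\cup\{z\}$ is connected and contains the original points. It has the same faults as $W'$ and one more non-fault, while the original sum $\sum_iL_i(v_i)$ is smaller than the new one by at least $1$. So (1) holds.

*Case 2: $z\in F$ or $A\setminus\{z\}$ is disconnected.*

Choose a component $B$ of $A\setminus\{z\}$. If $z\notin F$, choose one that contains no parent of $z$. This is possible because the parents of $z$ are pairwise adjacent, so they meet at most one component.

Let $B'=A\setminus B$, which consists of $z$ and the other components. Every component contains a neighbour of $z$, since $A$ is connected. Hence $B$ and $B'$ are both connected, supported and smaller than $A$, and some $b\in B$ is adjacent to $z\in B'$.

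If all the $v_i$ lie in one of these two sets, apply the induction hypothesis to that set. Otherwise let $J=\{i:v_i\in B\}$ and apply the induction hypothesis twice:

* to $B$, with each $v_i$, $i\notin J$, replaced by $b$;
* to $B'$, with each $v_i$, $i\in J$, replaced by $z$.

We obtain two disjoint connected sets, the first containing $b$ and the second containing $z$. Their union $W$ is connected and contains all the original $v_i$. Adding their two inequalities gives
$$|W\setminus F|+\sum_{i=1}^qL_i(v_i)+\Big[\sum_{i\notin J}L_i(b)+\sum_{i\in J}L_i(z)\Big]\le M\big(|W\cap F|-2\big).$$
Since $\sum_iL_i(b)=0$, the bracket equals $\sum_{i\in J}L_i(z-b)$, which is at least $-M$. So (1) holds. ∎

## 3. Supported clusters are small

**Lemma 4.** *Let $0<\epsilon\le\epsilon_0$. Let $F$ and $I$ be random subsets of $V$ such that $I$ is supported with respect to $F$, and*
$$\mathbb P(S\subseteq F)\le K\epsilon^{|S|}\qquad\text{for all finite }S\subset V. \tag{2}$$
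*Then, for every $v\in V$ and $n\ge0$,*
$$\mathbb P\big(\text{a path in }I\text{ joins }v\text{ to a point at distance at least }n\text{ from }v\big)\le2K\sigma^{n+1}\le K\sigma^n .$$

*Proof.* Suppose that such a path exists, and let $w$ be its other end. Let $A$ consist of the path and all points reached from it by repeatedly passing to a parent in $I$. Then $A$ is connected and supported. It is finite because each such step lowers the time.

For the two $q$-tuples $(v,w,\dots,w)$ and $(w,v,\dots,v)$, the sum $\sum_iL_i(v_i)$ equals $L_1(v-w)$ and $-L_1(v-w)$ respectively. Apply Lemma 3 to one whose sum is non-negative. This gives a connected set $W$ containing $v$ and $w$, with $|W\setminus F|\le M|W\cap F|$. Hence
$$|W|\ge n+1\qquad\text{and}\qquad|W\cap F|\ge\frac{|W|}{M+1}.$$

There are at most $\Delta^{2m}$ connected sets of size $m$ that contain $v$. Indeed, each is the range of a walk of $2(m-1)$ steps from $v$, obtained by going around a spanning tree. Each such set has at most $2^m$ subsets $S$ of size at least $m/(M+1)$. By (2) and a union bound, the probability in question is at most
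$$\sum_{m\ge n+1}\Delta^{2m}\,2^m\,K\epsilon^{m/(M+1)}=K\sum_{m\ge n+1}\sigma^m\le2K\sigma^{n+1}. \qquad ∎$$

## 4. Proof of Theorem 1

Fix $\mu\in\mathcal B(K,\epsilon)$ and an integer $k\ge0$. Let $\omega_0$ have law $\mu$. Let $\xi_{x,t}$, for $x\in\mathbb Z^d$ and $t\ge1$, be uniform on $[0,1]$, independent of each other and of $\omega_0$. Run the PCA by the rule
$$\omega_t(x)=-1\iff\xi_{x,t}<p_x(-1\mid\omega_{t-1}). \tag{3}$$
Let a second copy $\omega'_t$ be all-plus for $t\le k$, and follow the same rule, with the same $\xi_{x,t}$, for $t>k$. Then $\omega_{k+n}$ has law $T^{k+n}\mu$, and $\omega'_{k+n}$ has law $T^n\delta$. Define
$$F=\{(x,0):\omega_0(x)=-1\}\cup\{(x,t):t\ge1,\ \xi_{x,t}<\epsilon\},$$
$$I=\{(x,t):\omega_t(x)=-1\text{ or }\omega'_t(x)=-1\}.$$
Condition (2) holds by independence and because $\mu\in\mathcal B(K,\epsilon)$.

*The set $I$ is supported.* Let $(x,t)\in I\setminus F$. Then $t\ge1$, and one of the two copies, call it $\eta$, received the value $-1$ at $(x,t)$ from rule (3). Thus
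$$\epsilon\le\xi_{x,t}<p_x(-1\mid\eta_{t-1}),$$
and (N) forces $\phi_x(\eta_{t-1})=-1$. Since $Z_i$ is a plus set, $\eta_{t-1}$ has a minus spin in $x+Z_i$. So $(x,t)$ has an $i$-parent in $I$, for each $i$.

*A disagreement gives a long path in $I$.* If the copies disagree at a point of time $t>k$, then by (3) they disagree at one of its parents. A disagreement at $(x,k+n)$ therefore starts a path of disagreements that ends at time $k$, and so at distance at least $n$. This path lies in $I$, because one of two unequal spins is $-1$. By Lemma 4,
$$\mathbb P\big(\omega_{k+n}(x)\ne\omega'_{k+n}(x)\big)\le K\sigma^n .$$

*Conclusion.* For continuous $f$, changing spins one at a time gives $|f(\omega)-f(\omega')|\le\sum_{x:\,\omega(x)\ne\omega'(x)}\operatorname{osc}_xf$. Hence, for all $k,n\ge0$,
$$|T^{k+n}\mu(f)-T^n\delta(f)|\le\mathbb E\,|f(\omega_{k+n})-f(\omega'_{k+n})|\le K\|f\|\sigma^n . \tag{4}$$

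Take $\mu=\delta$ and $K=1$. Then (4) shows that $T^n\delta(f)$ is a Cauchy sequence for every local $f$. Since $X$ is compact, $T^n\delta$ converges weakly to a probability measure $\mu^+$. This measure is invariant because $T$ preserves continuous functions. Letting $k\to\infty$ in (4) gives
$$|\mu^+(f)-T^n\delta(f)|\le\|f\|\sigma^n . \tag{5}$$
For general $\mu$, add (5) to the case $k=0$ of (4). This proves Theorem 1, and with it Theorem A. ∎

## 5. Consequences

Take $\mu=\delta$ in Section 4. Lemma 4 with $n=0$ gives $\mathbb P(\omega_t(x)=-1)\le2\sigma$ for all $x$ and $t$, and $\sigma\to0$ as $\epsilon\to0$. This is Toom's stability theorem for these automata.

The other two results of [6], decay of correlations in space and in time, also follow without (A2). Let $\rho=\max_{u\in U}|u|_1$.

**Corollary 5.** *Under the hypotheses of Theorem 1, let $f$ and $g$ be continuous.*

*(a) If $f$ and $g$ depend on sets of sites at $\ell^1$-distance $D>0$, then*
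$$|\mu^+(fg)-\mu^+(f)\mu^+(g)|\le2\big(\|f\|\,|g|_\infty+|f|_\infty\|g\|\big)\,\sigma^{D/(2\rho)-1}.$$

*(b) For every $n\ge0$,*
$$|\mu^+(f\,T^ng)-\mu^+(f)\mu^+(g)|\le2\,|f|_\infty\|g\|\,\sigma^n .$$

*Proof.* (a) We argue as in [6]. Let $n=\lceil D/(2\rho)\rceil-1$, so that $2n\rho<D$. For the process started from $\delta$, the variables $f(\omega_n)$ and $g(\omega_n)$ depend on disjoint sets of the $\xi_{x,t}$. Thus $T^n\delta(fg)=T^n\delta(f)\,T^n\delta(g)$. Now apply (5) to $f$, $g$ and $fg$, using $\|fg\|\le\|f\|\,|g|_\infty+|f|_\infty\|g\|$.

(b) Take $\mu=\delta$ in Section 4. The configuration $\omega'_{k+n}$ depends only on the $\xi_{x,t}$ with $t>k$, so it is independent of $\omega_k$. By (4),
$$\big|T^k\delta(f\,T^ng)-T^k\delta(f)\,T^n\delta(g)\big|=\Big|\mathbb E\Big[f(\omega_k)\big(g(\omega_{k+n})-g(\omega'_{k+n})\big)\Big]\Big|\le|f|_\infty\|g\|\sigma^n .$$
Let $k\to\infty$, and then use (5) to replace $T^n\delta(g)$ by $\mu^+(g)$. ∎
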